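\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathtools,ytableau,xcolor}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\definecolor{darkblue}{rgb}{0,0,0.7}
\newcommand{\newword}[1]{\textcolor{darkblue}{\textbf{\emph{#1}}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Des}{\mathrm{Des}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\lo}[1]{\underline{#1}}
\newcommand{\hi}[1]{\overline{#1}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

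\begin{document}

\title{Diagonal slides and two conjectures on skew Schur $Q$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gillespie and Salois (2021) conjectured that a \emph{frayed ribbon} is determined, up to antipodal reflection, by its skew Schur $Q$-function. Barekat and van Willigenburg (2009) conjectured a description of all equalities between \emph{ribbon} Schur $Q$-functions. We prove the first conjecture; one step uses a move resembling the diagonal slides of Estupi\~n\'an-Salamanca and Pechenik (2026). We disprove the second by means of a new way to compose ribbons. We also show that the second conjecture is correct for all ribbons of prime size, and for all but an exponentially small proportion of the ribbons of any size.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{skew Schur functions} $s_{\lambda/\mu}$ are generating functions for tableaux, and their expansions
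\[
s_{\lambda/\mu}=\sum_\nu c^{\lambda}_{\mu,\nu}\,s_\nu
\]
record the Littlewood--Richardson coefficients. Different shapes can give the same function, and it is a long-standing problem to say exactly when they do (see \cite{RSvW,MvW}). For \emph{ribbons}, Billera, Thomas, and van Willigenburg \cite{BTvW} gave a complete answer: factor the ribbon under an operation $\circ$ called \emph{composition}, and rotate any of the factors.

In the shifted setting, the same question can be asked of the \emph{skew Schur $Q$-functions}. It is harder, because the ring that contains them has quadratic relations, and these create further coincidences. Salmasian \cite{Salmasian} found the skew shapes whose function is that of a straight shape. Barekat and van Willigenburg \cite{BvW} studied ribbons. They introduced a second operation $\bullet$, \emph{composition of transpositions}, and conjectured that $\circ$ and $\bullet$ account for all equalities between ribbon Schur $Q$-functions. We recall the statement as Conjecture~\ref{conj:BvW}.

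A ribbon can be moved away from the diagonal, so it does not detect that the diagram is shifted. The thinnest connected shapes that do are the \emph{frayed ribbons}, which have two diagonal boxes. Gillespie and Salois \cite{GS} proposed that these admit only the obvious coincidence.

\begin{conjecture}[\cite{GS}]\label{conj:GS}
If two frayed ribbons have the same skew Schur $Q$-function, then they are equal or are antipodal reflections of each other.
\end{conjecture}

They proved this for several infinite families, using the lattice walk form \cite{GLP} of the shifted Littlewood--Richardson rule.

We settle both conjectures. Conjecture~\ref{conj:GS} is true (Theorem~\ref{thm:frayed}). Conjecture~\ref{conj:BvW} is false in every size $3p$ with $p\geq4$ (Theorem~\ref{thm:counter}), although its prediction is right for almost all ribbons (Theorem~\ref{thm:generic}) and in every prime size (Theorem~\ref{thm:prime}). We do not obtain a full classification of ribbon equalities in composite sizes.

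One step of our argument is related to the work of Estupi\~n\'an-Salamanca and Pechenik \cite{EP} on Haiman's mixed insertion \cite{Haiman} and Sagan--Worley jeu de taquin \cite{Sagan,Worley}. They handle the diagonal by local slides in which an entry may change its decoration, and they let these act on tableaux with either decoration on the diagonal. We merge their two kinds of diagonal slide into one bijection and apply it at the frayed end of a shape. This expresses a frayed ribbon in terms of ordinary ribbons. We then reduce modulo $2$ and $4$, where the quadratic relations nearly disappear, and recover the shape from coefficients indexed by two or three parts. The use of coarsenings with few parts follows \cite{BTvW}.

\medskip
\noindent{\bf The remaining sections are arranged as follows.} Section~\ref{sec:background} fixes notation and collects the algebra of ribbons. Section~\ref{sec:slides} defines the diagonal slide and uses it to unfold frayed ribbons. Section~\ref{sec:GS} proves Conjecture~\ref{conj:GS}. Section~\ref{sec:counter} introduces antipodal composition and disproves Conjecture~\ref{conj:BvW}, and Section~\ref{sec:rigid} proves that conjecture in the cases mentioned above.

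\section{Background and new definitions}\label{sec:background}

We draw shifted diagrams in the English convention. The \newword{content} of the box $(i,j)$ is $j-i$, and the \newword{diagonal} consists of the boxes of content $0$.

As in \cite{EP}, our letters are $\lo1<\hi1<\lo2<\hi2<\cdots$. An underlined letter is \newword{low}, an overlined letter is \newword{high}, and the underlying integer is its \newword{value}. A letter $a$ of value $k$ has weight $x_a\coloneqq x_k$. Write $a\preceq b$ if $a<b$, or if $a=b$ is high. A \newword{$Q$-tableau} of a shifted skew shape $D$ is a filling by letters such that
\begin{itemize}
\item $a\preceq b$ whenever $b$ is immediately right of $a$, and
\item $a\not\preceq b$ whenever $b$ is immediately above $a$.
\end{itemize}
Diagonal entries may be low. The \newword{skew Schur $Q$-function} $Q_D$ is the sum of the weights of these tableaux.

A \newword{ribbon} is a connected shape with at most one box of each content. Walking from its southwest end to its northeast end, we encode a ribbon of \newword{size} $n$ (that is, with $n$ boxes) by a word $w=w_1\cdots w_{n-1}$ in the steps $\E$ and $\N$. Its skew Schur $Q$-function is
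\[
R_w=\sum x_{a_1}\cdots x_{a_n},
\]
summed over sequences of letters such that $a_i\preceq a_{i+1}$ exactly when $w_i=\E$. Let $\Des(w)=\{i:w_i=\N\}$.

We write $w^{\rev}$ for the reversed word, $\hi w$ for the word with $\E$ and $\N$ exchanged, and $w^t=\hi{w^{\rev}}$. On shapes, these are rotation, \newword{antipodal reflection}, and transposition. We call $w,w^{\rev},\hi w,w^t$ the \newword{trivial partners} of $w$.

\begin{definition}[\cite{GS}]
A \newword{frayed ribbon} of size $n\geq 3$ is a connected shifted skew shape with two boxes of content $0$ and one box of each content $1,\dots,n-2$. Its boxes of positive content form a ribbon $w$ of size $n-2$, and we denote it by $\Fr(w)$. Its antipodal reflection is $\Fr(\hi w)$.
\end{definition}

\begin{example}
With the diagonal boxes shaded, we have
\[
\Fr(\E\N)=\ydiagram{2+1,3,1+1}*[*(yellow)]{0,1,1+1}
\qquad\text{and}\qquad
\Fr(\N\E)=\ydiagram{1+2,2,1+1}*[*(yellow)]{0,1,1+1}\,.
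\]
\end{example}

Call a function $F$ from words to a commutative ring \newword{multiplicative} if
\begin{equation}\label{eq:product}
F(u)F(v)=F(u\E v)+F(u\N v)\qquad\text{for all words $u,v$.}
\end{equation}
The function $w\mapsto R_w$ is multiplicative by its definition. So is the ordinary ribbon Schur function $w\mapsto s_w$, which takes values in the ring $\Lambda=\Z[h_1,h_2,\dots]$ of symmetric functions.

For $T=\{t_1<\dots<t_k\}\subseteq\{1,\dots,n-1\}$, let $\alpha(T)$ be the composition $(t_1,t_2-t_1,\dots,n-t_k)$. The next lemma is standard (compare \cite{BTvW,BvW}).

\begin{lemma}\label{lem:mult}
Let $F$ be multiplicative. Put $F_k=F(\E^{k-1})$ and $F_\alpha=\prod_iF_{\alpha_i}$. Then
\begin{equation}\label{eq:expand}
F(w)=\sum_{T\subseteq\Des(w)}(-1)^{|\Des(w)|-|T|}F_{\alpha(T)}.
\end{equation}
Hence $F(w^{\rev})=F(w)$, and the ring homomorphism on $\Lambda$ given by $h_k\mapsto F_k$ sends $s_w$ to $F(w)$.
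\end{lemma}
\begin{proof}
Equation \eqref{eq:expand} follows from $F(u\N v)=F(u)F(v)-F(u\E v)$ by induction on $|\Des(w)|$. Reversing $w$ reverses each $\alpha(T)$, which does not change $F_{\alpha(T)}$. For the last claim, apply \eqref{eq:expand} to $s_w$.
\end{proof}

Define $q_k$ by $\sum_{k\geq0}q_kz^k=\prod_i(1+x_iz)/(1-x_iz)$. Then $R_{\E^{k-1}}=R_{\N^{k-1}}=q_k$. The multiplicative functions $w\mapsto R_w$ and $w\mapsto R_{\hi w}$ therefore agree on rows, and so
\begin{equation}\label{eq:trivial}
R_w=R_{w^{\rev}}=R_{\hi w}=R_{w^t}.
\end{equation}

Let $\Gamma=\Z[q_1,q_2,\dots]$. We use three facts from \cite[III.8]{Macdonald}. First, the homomorphism $\theta\colon\Lambda\to\Gamma$ with $\theta(h_k)=q_k$ doubles the odd power sums and kills the even ones. Second, the products $q_\lambda=\prod_iq_{\lambda_i}$, for strict partitions $\lambda$, form a $\Z$-basis of $\Gamma$. Third,
\begin{equation}\label{eq:euler}
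q_c^2=2\sum_{i=0}^{c-1}(-1)^{c-1-i}q_iq_{2c-i}\qquad(c\geq1).
\end{equation}
For distinct positive integers $a,b,\dots$, we write $[a,b,\dots]f$ for the coefficient of the basis element $q_aq_b\cdots$ in $f\in\Gamma$.

\begin{lemma}\label{lem:mod}
Suppose that $\alpha$ is a rearrangement of $(c,c,\beta)$. Then $q_\alpha\in2\Gamma$, and
\[
q_\alpha\equiv2\sum_{i=0}^{c-1}q_iq_{2c-i}q_\beta\pmod{4\Gamma},
\]
where every summand with a repeated part may be omitted. The remaining summands are basis elements. They have one part fewer than $\alpha$ if $i=0$, and as many parts as $\alpha$ otherwise.
\end{lemma}
\begin{proof}
Apply \eqref{eq:euler} to $q_c^2$. A summand with a repeated part lies in $2\Gamma$, by \eqref{eq:euler} again.
\end{proof}

\section{Diagonal slides}\label{sec:slides}

Call a pair of letters $(a,b)$ a \newword{row} if $a\preceq b$, and a \newword{column} otherwise. We picture a column with $a$ on the diagonal and $b$ above it. The following move rectifies a column to a row.

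\begin{definition}\label{def:slide}
The \newword{diagonal slide} of a column $(a,b)$ is
\[
\begin{ytableau}\bullet&b\\ \none&a\end{ytableau}
\quad\longrightarrow\quad
\begin{ytableau}b'&a'\\ \none&\bullet\end{ytableau}\,,
\]
where $b'$ has the value of $b$ and the decoration of $a$, while $a'$ has the value of $a$ and the decoration opposite to that of $b$.
\end{definition}

\begin{example}
We have $(\hi3,\hi1)\mapsto(\hi1,\lo3)$, which agrees with the mixed slides of \cite[\S3]{EP}: the entry that leaves the diagonal becomes low. We also have $(\lo2,\lo2)\mapsto(\lo2,\hi2)$ and $(\hi2,\lo2)\mapsto(\hi2,\hi2)$. These are the two exceptional Sagan--Worley slides of \cite[\S4]{EP}.
\end{example}

\begin{lemma}\label{lem:slide}
The diagonal slide is a bijection from columns to rows that preserves the multiset of values.
\end{lemma}
\begin{proof}
A pair is a column exactly when its first value is the greater, or the values agree and the second letter is low. It is a row exactly when its first value is the smaller, or the values agree and the second letter is high. The slide exchanges the two values, keeps the decoration in the first position, and switches the decoration in the second. This is an involution on pairs, and it exchanges the two conditions.
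\end{proof}

A slide can change decorations, so it need not respect an arbitrary upper bound on the entries. It does respect the bound that occurs at the end of a frayed ribbon.

\begin{theorem}\label{thm:unfold}
For every word $w$, we have $Q_{\Fr(w)}=q_1R_{\E w}-2R_{\E\E w}$.
\end{theorem}
\begin{proof}
Fix a valid filling of the ribbon $w$, and let $m$ be its entry of content $1$. To complete it to a $Q$-tableau of $\Fr(w)$, we choose diagonal entries
\[
\begin{ytableau}a&m\\ \none&b\end{ytableau}
\]
with $a\preceq m$ and $b\not\preceq m$. Put $I=\{a:a\preceq m\}$ and $L=\sum_{a\in I}x_a$. The total weight of these choices is $L(q_1-L)$.

If $m=\hi k$, then $I$ is the set of letters of value at most $k$. If $m=\lo k$, then $I$ is the set of letters of value at most $k-1$. In either case membership in $I$ depends only on the value. By Lemma~\ref{lem:slide}, the columns and the rows in $I\times I$ have the same total weight, so
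\[
L^2=2\sum_{a\preceq b\preceq m}x_ax_b.
\]
Now multiply by the weight of the filling of $w$ and sum over all fillings. The term $L$ gives $R_{\E w}$, and the term $L^2$ gives $2R_{\E\E w}$.
\end{proof}

As a first consequence, we recover the known converse of Conjecture~\ref{conj:GS}.

\begin{corollary}\label{cor:converse}
We have $Q_{\Fr(w)}=Q_{\Fr(\hi w)}$.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:unfold} and \eqref{eq:product}, we have $Q_{\Fr(w)}=R_{\N\E w}-R_{\E\E w}$. Together with \eqref{eq:trivial}, this gives $Q_{\Fr(\hi w)}=R_{\E\N w}-R_{\N\N w}$. The difference of the two is $R_\N R_w-R_\E R_w=0$.
\end{proof}

\section{A proof of Gillespie and Salois's conjecture}\label{sec:GS}

Let $\Fr(w)$ have size $n$, and put $S=\Des(\E\E w)\subseteq\{3,\dots,n-1\}$. Let $d_i=1$ for $i\in S$, and $d_i=0$ otherwise. Theorem~\ref{thm:unfold} and \eqref{eq:expand} give
\begin{equation}\label{eq:frayed}
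Q_{\Fr(w)}=\sum_{T\subseteq S}(-1)^{|S|-|T|}\,(X_T-2Y_T),
\end{equation}
where, for $\alpha(T)=(\alpha_1,\alpha_2,\dots)$, we set
\[
X_T=q_1\,q_{\alpha_1-1}\,q_{\alpha_2}q_{\alpha_3}\cdots
\qquad\text{and}\qquad
Y_T=q_{\alpha_1}q_{\alpha_2}q_{\alpha_3}\cdots.
\]

\begin{lemma}\label{lem:coeffs}
Let $n\geq5$ and $Q=Q_{\Fr(w)}$. Then
\begin{align}
[i-1,\,n-i,\,1]\,Q&\equiv d_i+d_{n+1-i}\pmod 2 &&\text{for }3\leq i\leq n-2,\ 2i\neq n+1;\label{eq:c1}\\
[i,\,n-i]\,Q&\equiv2(d_i+d_{n-i})\pmod4 &&\text{for }3\leq i\leq n-3,\ 2i\neq n;\label{eq:c2}\\
[n-2,\,2]\,Q&\equiv2(d_{n-2}+d_{n-1})\pmod4.\label{eq:c3}
\end{align}
\end{lemma}
\begin{proof}
Modulo $2$, only the terms $X_T$ with distinct parts survive in \eqref{eq:frayed}. Such a term equals $q_1q_{i-1}q_{n-i}$ exactly when $T=\{i\}$ or $T=\{n+1-i\}$. This proves \eqref{eq:c1}.

Now fix $a>b\geq2$ with $a+b=n$. We compute $[a,b]\,Q$ modulo $4$. A term $2Y_T$ with a repeated part lies in $4\Gamma$. So these terms contribute only for $T=\{a\}$ and $T=\{b\}$, giving $2(d_a+d_b)$. Note that $d_2=0$.

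A term $X_T$ with distinct parts is a basis element involving $q_1$, so it contributes nothing. This includes $X_\emptyset$. By Lemma~\ref{lem:mod}, a term $X_T$ with a repeated part can contribute only if it has three parts $c,c,e$ with $\{2c,e\}=\{a,b\}$. One of its parts is $1$, and $e\geq2$, so $c=1$. Since $\alpha_1-1\geq2$, this forces $T=\{n-1\}$. In that case $X_T=q_1^2q_{n-2}=2q_2q_{n-2}$. We get an extra $2d_{n-1}$ when $b=2$, and nothing otherwise. This proves \eqref{eq:c2} and \eqref{eq:c3}.
\end{proof}

The next theorem establishes Conjecture~\ref{conj:GS} in a stronger form.

\begin{theorem}\label{thm:frayed}
For words $w$ and $w'$ of the same length, the following are equivalent:
\begin{enumerate}
\item $Q_{\Fr(w)}=Q_{\Fr(w')}$;
\item $Q_{\Fr(w)}\equiv Q_{\Fr(w')}\pmod{4\Gamma}$;
\item $w'=w$ or $w'=\hi w$.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (1) implies (2), and (3) implies (1) by Corollary~\ref{cor:converse}. Assume (2). If $n\leq4$, the words have at most one letter and (3) holds.

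Let $n\geq5$. By Lemma~\ref{lem:coeffs}, the class of $Q_{\Fr(w)}$ modulo $4\Gamma$ determines the parities of
\[
d_i+d_{n+1-i}\ \ (3\leq i\leq n-2),\qquad d_i+d_{n-i}\ \ (3\leq i\leq n-3),\qquad d_{n-2}+d_{n-1}.
\]
In the cases that the lemma excludes, the two indices coincide and the sum is even. For $4\leq i\leq n-2$, we have
\[
d_{i-1}+d_i\equiv\bigl(d_{i-1}+d_{n-(i-1)}\bigr)+\bigl(d_i+d_{n+1-i}\bigr)\pmod2.
\]
So the parity of $d_{i-1}+d_i$ is determined for all $4\leq i\leq n-1$. Thus $w$ and $w'$ change direction in the same places, which is (3).
\end{proof}

\begin{example}
For $w=\E\N$, we have $n=5$ and $S=\{4\}$, so
\[
Q_{\Fr(\E\N)}=q_1^2q_3-2q_4q_1-(q_1q_4-2q_5)=2q_3q_2-3q_4q_1+2q_5.
\]
By \eqref{eq:c3}, the coefficient $2$ of $q_3q_2$ records that the two steps of $w$ differ.
\end{example}

\section{A counterexample to Barekat and van Willigenburg's conjecture}\label{sec:counter}

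Let $u=u_1\cdots u_{m-1}$ and $A$ be ribbons of sizes $m$ and $p$. Composition \cite{BTvW} and composition of transpositions \cite{BvW} are the ribbons of size $mp$ given by
\[
u\circ A=A\,u_1\,A\,u_2\,A\,u_3\,A\cdots
\qquad\text{and}\qquad
u\bullet A=A\,u_1\,A^t\,u_2\,A\,u_3\,A^t\cdots,
\]
each with $m$ blocks. In our notation, the conjecture is as follows.

\begin{conjecture}[\cite{BvW}]\label{conj:BvW}
We have $R_w=R_{w'}$ if and only if there are factorizations
\begin{align*}
w&=a_1\bullet\cdots\bullet a_j\bullet(g_1\circ\cdots\circ g_k)\bullet e_1\bullet\cdots\bullet e_l,\\
w'&=a'_1\bullet\cdots\bullet a'_j\bullet(g'_1\circ\cdots\circ g'_k)\bullet e'_1\bullet\cdots\bullet e'_l,
\end{align*}
with $j,k,l\geq0$, in which all $a_i$ and $a_i'$ have size $2$, each $g_i'$ is $g_i$ or $g_i^{\rev}$, and each $e_i'$ is a trivial partner of $e_i$.
\end{conjecture}

Call $w$ \newword{indecomposable} if it is not of the form $u\circ A$ or $u\bullet A$ with $u$ and $A$ both of size at least $2$. The ribbon of size $1$ is an identity for both operations. So for indecomposable $w$, the conjecture says that $R_w=R_{w'}$ exactly when $w'$ is a trivial partner of $w$. We now introduce a third operation.

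\begin{definition}
The \newword{antipodal composition} of $u$ and $A$ is the ribbon
\[
u\diamond A=A\;\hi{u_1}\;\hi A\;u_2\;A\;\hi{u_3}\;\hi A\cdots
\]
with $m$ blocks. That is, we reflect the even-numbered blocks and the odd-numbered letters of $u$.
\end{definition}

\begin{theorem}\label{thm:diamond}
For every $A$, the function $u\mapsto R_{u\diamond A}$ is multiplicative. Consequently, $s_u=s_v$ implies $R_{u\diamond A}=R_{v\diamond A}$. In particular, $R_{u\diamond A}=R_{u^{\rev}\diamond A}$.
\end{theorem}
\begin{proof}
Let $u$ have size $k$, and let $X\in\{\E,\N\}$. Then
\[
(uXv)\diamond A=
\begin{cases}
(u\diamond A)\;X\;(v\diamond A)&\text{if $k$ is even},\\
(u\diamond A)\;\hi X\;\hi{(v\diamond A)}&\text{if $k$ is odd}.
\end{cases}
\]
Apply $R$ and sum over $X$. By \eqref{eq:product} and \eqref{eq:trivial}, the result is $R_{u\diamond A}R_{v\diamond A}$ in both cases. The other claims follow from Lemma~\ref{lem:mult}.
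\end{proof}

\begin{theorem}\label{thm:counter}
Let $p\geq4$ and $A=\E^{p-2}\N$. Put
\[
w=A\,\E\,\hi A\,\E\,A\qquad\text{and}\qquad w'=A\,\N\,\hi A\,\N\,A.
\]
Then $R_w=R_{w'}$, the ribbon $w$ is indecomposable, and $w'$ is not a trivial partner of $w$. Hence Conjecture~\ref{conj:BvW} fails in size $3p$.
\end{theorem}
\begin{proof}
We have $w=\N\E\diamond A$ and $w'=\E\N\diamond A$, so $R_w=R_{w'}$ by Theorem~\ref{thm:diamond}. Explicitly,
\[
w=\E^{p-2}\,\N\,\E\,\N^{p-2}\,\E^{p}\,\N.
\]
A trivial partner of $w$ has $2p-1$ or $p$ letters $\E$, whereas $w'$ has $2p-3$. So $w'$ is not a trivial partner.

Suppose that $w=u\circ B$ or $w=u\bullet B$, where $B$ has size $k$ and $2\leq k\leq3p/2$.

\medskip
{\sf Case 1 ($k=2$):}
The letters of $w$ in odd positions are then all equal or else alternate. The run $\E^p$ covers two consecutive odd positions, so they do not alternate. The run $\N^{p-2}$ covers an odd position, so they are not all equal.

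\medskip
{\sf Case 2 ($k\geq3$):}
The word $B$ is the prefix of $w$ of length $k-1$, and the suffix of that length is $B$ or $B^t$. Since $B$ begins with $\E\E$, the word $B^t$ ends with $\N\N$. But $w$ ends with $\E\N$, so the suffix is $B$.

The run $\E^p$ starts in position $2p-1>k-1$, so the prefix $B$ does not contain $\E^p$. Reading $B$ as a suffix, we conclude that $B=\E^{k-2}\N$. Reading it as a prefix again gives $k=p$ and $B=A$. The second block $\hi A$ must now equal $A$ or $A^t$. The first is impossible, and the second fails because $A\neq A^{\rev}$.
\end{proof}

\begin{example}
For $p=4$, the two ribbons are
\[
\ytableausetup{smalltableaux}
\ydiagram{7+1,3+5,3+1,2+2,3}
\qquad\text{and}\qquad
\ydiagram{5+1,3+3,2+2,2+1,2+1,2+1,3}\,.
\]
They have twelve boxes. We believe that this size lies within the range of the computer check reported in \cite{BvW}, so we also verify the equality directly. Two applications of \eqref{eq:product} give
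\[
R_w-R_{w'}=R_A\bigl(R_{\hi A\,\E\,A}-R_{A\,\N\,\hi A}\bigr).
\]
The two words in parentheses are antipodal reflections of each other, so the difference is zero by \eqref{eq:trivial}.
\end{example}

Taking $A$ to be the empty word gives a symmetry that we will need. Let $w^*=w\diamond\emptyset$ be the word obtained from $w$ by switching the letters in odd positions.

\begin{corollary}\label{cor:star}
If $R_w=R_{w'}$, then $R_{w^*}=R_{(w')^*}$.
\end{corollary}
\begin{proof}
By Theorem~\ref{thm:diamond} and Lemma~\ref{lem:mult}, there is a ring homomorphism $\varphi\colon\Lambda\to\Gamma$ with $\varphi(s_u)=R_{u^*}$ for all $u$. The standard involution $\omega$ sends $s_u$ to $s_{\hi u}$. Since $(\hi u)^*=\hi{u^*}$, equation \eqref{eq:trivial} gives $\varphi\omega=\varphi$.

Hence $\varphi$ kills the even power sums. Over $\mathbb Q$ these generate the kernel of $\theta$, and $\Gamma$ is torsion-free, so $\varphi$ kills $\ker\theta$. Finally, $\theta(s_w-s_{w'})=R_w-R_{w'}=0$.
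\end{proof}

\section{Ribbons with only trivial partners}\label{sec:rigid}

Throughout this section, $w$ and $w'$ are ribbons of size $n$ with $R_w=R_{w'}$. Let $d_i,d_i'\in\mathbb F_2$ be the indicators of $i\in\Des(w)$ and $i\in\Des(w')$. We regard the indices $1,\dots,n-1$ as the nonzero elements of $\Z/n\Z$. Define
\[
\sigma_i=d_i+d_{n-i}\qquad\text{and}\qquad\delta_i=d_i+d_i'.
\]
The four trivial partners of $w$ correspond to $\delta=0$, $\delta=\sigma$, $\delta=1$, and $\delta=1+\sigma$. We call $v_i=(\delta_i,\sigma_i)\in\mathbb F_2^2$ the \newword{color} of $i$.

\begin{lemma}\label{lem:rainbow}
We have $v_i=v_{n-i}$ for all $i$. If $a,b,c$ are positive and $a+b+c=n$, then two of $v_a,v_b,v_c$ are equal.
\end{lemma}
\begin{proof}
By \eqref{eq:expand} and Lemma~\ref{lem:mod}, the coefficient of $q_\lambda$ in $R_w$ is congruent modulo $2$ to the number of $T\subseteq\Des(w)$ such that $\alpha(T)$ rearranges $\lambda$.

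For $2i\neq n$, this gives $[i,n-i]R_w\equiv\sigma_i$. So $d_i+d_{n-i}=d_i'+d'_{n-i}$, an equation that is trivial when $2i=n$. Hence $\delta_i=\delta_{n-i}$, and the first claim follows.

For the second, we may assume that $a,b,c$ are distinct. Summing over the ordered pairs $(y,z)$ of distinct elements of $\{a,b,c\}$, we have
\[
[a,b,c]R_w\equiv\sum d_yd_{n-z}=\sum d_y(d_z+\sigma_z)=\sum d_y\sigma_z\pmod 2.
\]
The same holds for $w'$, with the same $\sigma$. Hence
\[
0=\sum\delta_y\sigma_z=\det(v_b-v_a,\;v_c-v_a).
\]
Three distinct points of $\mathbb F_2^2$ are never collinear, so two of the colors agree.
\end{proof}

Call $w$ \newword{aperiodic} if $\sigma$ is not constant and there is no divisor $p$ of $n$, with $1<p<n$, such that $\sigma_i=\sigma_j$ whenever $i\equiv j\not\equiv0\pmod p$. This condition depends on $w$ alone.

We use the following theorem of Gallai \cite{Gallai} (see also \cite{GySi}). Suppose that the edges of a finite complete graph on at least two vertices are colored, and that no triangle has three distinct colors. Then the vertices can be partitioned into at least two parts so that at most two colors occur on edges between different parts.

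\begin{theorem}\label{thm:generic}
If $w$ is aperiodic and $R_w=R_{w'}$, then $w'$ is a trivial partner of $w$. The proportion of ribbons of size $n$ that are not aperiodic is $O(n2^{-n/4})$.
\end{theorem}
\begin{proof}
Give the edge $\{i,j\}$ of the complete graph on $\Z/n\Z$ the color $v_{i-j}$. By Lemma~\ref{lem:rainbow}, this is well defined and no triangle has three colors.

Suppose that at least three colors occur. By Gallai's theorem, the edges of some color form a disconnected spanning subgraph. So the nonempty set $K$ of indices with this color generates a proper subgroup $H=p\Z/n\Z$, where $1<p<n$.

Let $i\notin H$ and $h\in K$. Neither $i$ nor $i+h$ lies in $K$, so the triangle $\{0,i,i+h\}$ forces $v_i=v_{i+h}$. Hence $\sigma$ is constant on each coset of $H$ other than $H$ itself, contrary to aperiodicity.

So at most two colors occur. Since $\sigma$ takes both values, $\delta$ is a function of $\sigma$. Thus $\delta$ is one of $0,\sigma,1,1+\sigma$, as required.

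For a uniformly random $w$, the bits $\sigma_i$ with $i<n/2$ are independent and uniform. So $\sigma$ is constant with probability $O(2^{-n/2})$. For a given $p$, at least $(n-n/p-1)/2$ of these indices are not multiples of $p$, and periodicity together with symmetry leaves at most $p/2$ of their bits free. Since $p+n/p\leq2+n/2$, this has probability at most $2^{3/2-n/4}$. Summing over $p$ gives the bound.
\end{proof}

When $n$ is prime, it remains to treat constant $\sigma$, and for this we must work modulo $4$.

\begin{lemma}\label{lem:palindrome}
Let $n$ be odd and $\sigma=0$. Put $g_i=d_i+i\in\mathbb F_2$ for $1\leq i\leq n-1$. Then $g_{n-i}=g_i+1$. Moreover, if $\delta_b=\delta_c$ and $g_b=g_c$, then $b+c\neq0$ in $\Z/n\Z$ and $\delta_{b+c}=\delta_b$.
\end{lemma}
\begin{proof}
The first claim is immediate, and it gives $b+c\neq0$.

Both $w$ and $w'$ are palindromes. In the expansion \eqref{eq:expand} of $R_w$, the involution $T\mapsto n-T$ preserves each term. An orbit of size two contributes $\pm2q_{\alpha(T)}$, which lies in $4\Gamma$ unless $\alpha(T)$ has distinct parts. A fixed $T$ gives a palindromic composition with an odd number of parts. If it has at least five parts, then it has two disjoint pairs of equal parts, and its term lies in $4\Gamma$. The other fixed terms are $q_n$ and $d_kq_k^2q_{n-2k}$ for $k<n/2$.

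By Lemma~\ref{lem:mod}, we therefore have, modulo $4$,
\begin{align*}
[2k,\,n-2k]R_w&\equiv2(d_{2k}+d_k),\\
[a,b,c]R_w&\equiv2\Bigl(d_ad_b+d_bd_c+d_ad_c+\sum_{e\in\{a,b,c\},\ e\text{ odd}}d_{(n-e)/2}\Bigr)
\end{align*}
for $1\leq k<n/2$ and for distinct positive $a,b,c$ with sum $n$. The same formulas hold for $w'$. The first one gives $\delta_{2k}=\delta_k$. In particular, $\delta_{(n-e)/2}=\delta_{n-e}=\delta_e$ for odd $e$.

Now let $\delta_b=\delta_c=\eta$ and $g_b=g_c$. Replacing $(b,c)$ by $(n-b,n-c)$ if necessary, we may assume that $a=n-b-c$ is positive. Suppose for a contradiction that $\delta_a=\delta_{b+c}$ equals $\eta+1$. Then $a\neq b$ and $a\neq c$. Also $b\neq c$, because $\delta_{2b}=\delta_b$. So the second formula applies.

Passing from $w$ to $w'$ changes its quadratic part by $d_b+d_c+\eta$. It changes the remaining sum by $a\delta_a+b\delta_b+c\delta_c=\eta n+a=\eta+a$. These changes must cancel in $\mathbb F_2$, so $d_b+d_c=a=1+b+c$. That is, $g_b\neq g_c$, a contradiction.
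\end{proof}

We also need Vosper's theorem \cite{Vosper}. Let $n$ be prime, and let $X,Y\subseteq\Z/n\Z$ each have at least two elements. If $|X+Y|=|X|+|Y|-1\leq n-2$, then $X$ and $Y$ are arithmetic progressions with the same common difference. Inverse theorems of this kind are a familiar tool for colorings with no three-colored solution to an equation; see, for instance, \cite{LM}.

\begin{theorem}\label{thm:prime}
Let $w$ and $w'$ be ribbons of prime size $n$. Then $R_w=R_{w'}$ if and only if $w'$ is a trivial partner of $w$. Hence Conjecture~\ref{conj:BvW} holds in every prime size.
\end{theorem}
\begin{proof}
One direction is \eqref{eq:trivial}. Conversely, let $R_w=R_{w'}$. If $n\leq3$, then $\delta$ is constant by Lemma~\ref{lem:rainbow}, and we are done. So let $n\geq5$.

If $\sigma$ is not constant, then $w$ is aperiodic and Theorem~\ref{thm:generic} applies. Replacing $(w,w')$ by $(w^*,(w')^*)$ adds $1$ to $\sigma$ and does not change $\delta$. By Corollary~\ref{cor:star}, we may therefore assume that $\sigma=0$. It suffices to show that $\delta$ is constant.

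Suppose that it is not, and put
\[
A=\{i:\delta_i=0,\ g_i=0\}\qquad\text{and}\qquad B=\{i:\delta_i=1,\ g_i=0\}.
\]
Negation preserves $\delta$ and switches $g$. So $A$ and $B$ are nonempty, and $|A|+|B|=(n-1)/2$.

We claim that $A+B\subseteq A\cup B$. Let $a\in A$ and $b\in B$, and put $c=a+b$. Then $c\neq0$, since $\delta_a\neq\delta_b$. Suppose that $g_c=1$. If $\delta_c=0$, then Lemma~\ref{lem:palindrome} applied to $c$ and $-a$ gives $\delta_b=0$. If $\delta_c=1$, then the same lemma applied to $c$ and $-b$ gives $\delta_a=1$. Both conclusions are false, so $g_c=0$ and the claim follows.

Let $X=A\cup\{0\}$ and $Y=B\cup\{0\}$. By the claim, $X+Y=A\cup B\cup\{0\}$, so
\[
|X+Y|=|X|+|Y|-1=\frac{n+1}2\leq n-2.
\]
By Vosper's theorem, $X$ and $Y$ are arithmetic progressions with a common difference $e$. Each contains $0$ and another element, so each contains $e$ or $-e$. Then $\delta_e=0$ and $\delta_e=1$, a contradiction.
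\end{proof}

\begin{remark}
We do not know whether adding antipodal composition to the operations of Conjecture~\ref{conj:BvW} accounts for every equality. By Theorems~\ref{thm:generic} and~\ref{thm:prime}, any further equality must involve ribbons of composite size that are not aperiodic.
\end{remark}

\end{document}
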